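\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\D}{\Delta}
\newcommand{\ph}{\varphi}
\newcommand{\pb}{\bar\varphi}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{The size of edge chromatic critical graphs\\ with maximum degree seven and eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a $7$-critical graph on $n$ vertices has at least $3n+2$ edges. This settles Vizing's average degree conjecture for maximum degree $7$, where Cao, Luo, Miao and Zhao had obtained $3n$. We also prove that $8$-critical graphs have average degree at least $7$, and that in every $\D$-critical graph the vertices of degree $\D$ outnumber those of degree at most $\D-2$. The main tool is an adjacency lemma for the edges that leave a multi-fan.
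\end{abstract}

\noindent\textbf{Keywords:} Edge coloring, critical graphs, adjacency lemmas, discharging

\section{Introduction}

All graphs are finite and simple. A graph of maximum degree $\D$ is \emph{class one} if its edges can be properly colored with $\D$ colors, and \emph{class two} otherwise. A connected class two graph is \emph{$\D$-critical} if deleting any edge makes it edge $\D$-colorable. The following conjecture is due to Vizing \cite{V68}.

\begin{conjecture}\label{conj}
A $\D$-critical graph with $n$ vertices and $m$ edges satisfies $2m\ge(\D-1)n+3$.
\end{conjecture}

The cases $\D=3,4,5,6$ were settled by Jakobsen \cite{J}, Fiorini and Wilson \cite{FW}, Kayathri \cite{K}, and Luo, Miao and Zhao \cite{LMZ}, respectively. For general $\D$, the average degree is at least $\frac23(\D+1)$ by Woodall \cite{W} and at least $\frac34\D-8$ by Cao and Chen \cite{CC}. Further general bounds are announced in \cite{X}, whose full text we have not seen. For $\D=7$, Cao, Luo, Miao and Zhao \cite{CLMZ} proved $2m\ge6n$. They observed that the known adjacency lemmas cannot give more, and left the conjecture open in this case.

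We prove Conjecture~\ref{conj} for $\D=7$. We also prove it without the additive constant $3$ for $\D=8$, and for all $\D$ when the minimum degree is at least $\D-2$.

We use the following notation. Unless stated otherwise, $G$ is a $\D$-critical graph with $n$ vertices and $m$ edges. A \emph{$j$-vertex} has degree $j$ and a \emph{$j^-$-vertex} has degree at most $j$; neighbors are named likewise. There are $n_j$ vertices of degree $j$, and a vertex $v$ has $d_j(v)$ neighbors of degree $j$. Put $s(v)=\D-d(v)$. We call $v$ \emph{deficient} if $s(v)\ge1$ and \emph{low} if $s(v)\ge2$. The number of low neighbors of $x$ is $k(x)$. The set of edges between $U$ and $U'$ is $[U,U']$.

\section{Lemmas}
\subsection{Old lemmas}

\begin{lemma}[Vizing \cite{V65}]\label{val}
If $xy$ is an edge, then $x$ has at least $s(y)+1$ $\D$-neighbors other than $y$. Hence $d(x)+d(y)\ge\D+2$, and every vertex has at least two $\D$-neighbors.
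\end{lemma}

\begin{lemma}[Sanders and Zhao \cite{SZ1}, Zhang \cite{Z}]\label{zhang}
Let $xy$ be an edge with $d(x)+d(y)=\D+2$. The vertices at distance one from $\{x,y\}$ have degree $\D$. Those at distance two have degree at least $\D-1$, and have degree $\D$ if $x$ and $y$ are both deficient.
\end{lemma}

\begin{lemma}[Luo, Miao and Zhao \cite{LMZ}]\label{lmz}
Let $\D\ge6$. A $3$-vertex has two $\D$-neighbors with $k=1$. If a $4$-vertex has four $\D$-neighbors and one of them has $k=3$, then the other three have $k=1$.
\end{lemma}

\begin{lemma}[Cao, Luo, Miao and Zhao {\cite[Lemmas 2.8, 2.9, 2.11]{CLMZ}}]\label{old}\
\begin{enumerate}
\item[(1)] If $yxzwt$ is a path, $x$ and $y$ are deficient, and $d(x)+d(y)=\D+2$, then $d(t)\ge\D-2$.
\item[(2)] Let $yxzwt$ be a path with $d(y)=3$ and $d(x)=\D$, and let $u\notin\{y,z,w\}$ be a low neighbor of $x$. Then $w$ is not low, and $d(t)\le\D-4$ implies $d(u)+d(t)\ge\D+1$.
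\item[(3)] If $x,y$ are adjacent deficient vertices with $d(x)+d(y)=\D+3$, then $x$ has $d(x)-2$ $\D$-neighbors with no low neighbor outside $\{x,y\}$.
\end{enumerate}
\end{lemma}

The next lemma is the outcome of the partly computer-assisted census of small critical graphs; see \cite{CS} for a summary.

\begin{lemma}[Brinkmann and Steffen \cite{BS}, Bokal, Brinkmann and Gr\"unewald \cite{BBG}]\label{small}
If $\D\ge4$ and $n\le14$, then $n$ is odd and $m>\D(n-1)/2$.
\end{lemma}

\subsection{New lemmas}

Proofs are deferred to Section~\ref{proofs}. The first lemma holds for every $\D$. It charges the neighbors of both ends of an edge against one bound.

\begin{lemma}\label{double}
Let $xy$ be an edge with $y$ deficient. Let $a$ count the deficient neighbors of $y$ other than $x$. Let $b$ count the neighbors of $x$ other than $y$ that are low, or are deficient and not adjacent to $y$. Then $a+b\le\D-2-s(x)-s(y)$. In particular, if $d(x)=\D$, then $x$ has at most $d_\D(y)-2$ low neighbors other than $y$.
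\end{lemma}

In the remaining lemmas of this section, $\D\in\{7,8\}$.

\begin{lemma}\label{five}
Let $y$ be a $5$-vertex with no low neighbor, and let $X$ be its set of $\D$-neighbors.
\begin{enumerate}
\item[(1)] If $|X|\le4$, then $k(x)+k(x')\le|X|$ for some distinct $x,x'\in X$.
\item[(2)] For each $x\in X$ there is $x'\in X\setminus\{x\}$ with $k(x)+k(x')\le6$.
\item[(3)] If $x\in X$ has a $(\D-3)^-$-neighbor other than $y$, then there is $x'\in X\setminus\{x\}$ with $k(x)+k(x')\le|X|$. There are two such vertices $x'$ if $|X|=5$ and $k(x)\ge3$.
\end{enumerate}
\end{lemma}

Two low neighbors $y,u$ of a $\D$-vertex $x$ \emph{saturate} $x$ if the other neighbors of $x$ are $\D$-vertices with no low neighbor outside $\{y,u\}$.

\begin{lemma}\label{four}
Let $y$ be a $4$-vertex.
\begin{enumerate}
\item[(1)] If $u$ is a $(\D-2)$-neighbor of $y$, then $y,u$ saturate each of their common neighbors.
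\item[(2)] Suppose $y$ has four $\D$-neighbors, at most one of which has $k=1$. Let $x\in N(y)$, and let $u\ne y$ be a low neighbor of $x$. Then $d(u)=d_\D(u)=\D-2$, and $y,u$ saturate $x$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{relay}
Let $y$ be a $4$-vertex with a $(\D-1)$-neighbor $v$. All but at most one of the $\D$-neighbors $z$ of $v$ have the following properties.
\begin{enumerate}
\item[(1)] $z$ has at most one deficient neighbor outside $\{v,y\}$.
\item[(2)] $z$ and a $(\D-4)^-$-vertex $t\ne y$ have at most two common neighbors other than $v$.
\item[(3)] If $\D=8$, at most three vertices of $N(z)\setminus\{v\}$ have a $4^-$-neighbor other than $y$.
\end{enumerate}
Moreover, if $k(v)\ge2$, then every $\D$-neighbor of $y$ has $k=1$.
\end{lemma}

\begin{lemma}\label{three}
Let $x$ be a $\D$-neighbor of a $3$-vertex $y$. There is a set $Z$ of $\D-2$ $\D$-neighbors of $x$ with the following property. If $U$ is the set of low vertices other than $y$ with a neighbor in $Z$, then either $|[U,Z]|\le1$, or $U$ consists of $(\D-2)$-vertices and
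\[\sum_{u\in U}\frac{|N(u)\cap Z|}{d_\D(u)}\le1.\]
If $k(x)=2$, then $U=\emptyset$.
\end{lemma}

\begin{lemma}\label{two}
Let $z$ be at distance two from a $2$-vertex $y$. At most two neighbors of $z$ are deficient or have a $(\D-5)^-$-neighbor other than $y$. No $(\D-5)^-$-vertex other than $y$ has two common neighbors with $z$.
\end{lemma}

\section{The average degree of 7-critical and 8-critical graphs}
\subsection{Main results}

\begin{theorem}\label{T7}
Every $7$-critical graph satisfies $m\ge3n+2$. Hence Conjecture~\ref{conj} holds for $\D=7$.
\end{theorem}

\begin{theorem}\label{T8}
Every $8$-critical graph has average degree at least $7$.
\end{theorem}

\begin{theorem}\label{Tall}
Every $\D$-critical graph has more $\D$-vertices than low vertices. In particular, its average degree exceeds $\D-1$ if its minimum degree is at least $\D-2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Tall}]
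Let each $\D$-vertex with a low neighbor split one unit equally among its low neighbors. By Lemma~\ref{double}, a low vertex $y$ receives at least $d_\D(y)/(d_\D(y)-1)>1$.
\end{proof}

For the other two theorems let $\D\in\{7,8\}$. Give each vertex $v$ the charge $1-s(v)$. The total is $\sigma=2m-(\D-1)n$. We apply two rules.

\step{R1} Each $(\D-2)$-vertex $u$ takes $1/d_\D(u)$ from each $\D$-neighbor.

\step{R2} Each $\D$-vertex with a $(\D-3)^-$-neighbor splits its remaining charge equally among such neighbors.

\medskip
A \emph{donor} is a $\D$-vertex $z$ with no $(\D-3)^-$-neighbor, and $r(z)$ is its remaining charge. Let $S(x)$ be the sum of $r(z)$ over the donors adjacent to $x$. Vertices of degree $\D-1$ or $\D-2$ now have charge $0$. We record three more facts.

\begin{enumerate}
\item[(I)] By Lemma~\ref{double}, $d_\D(u)\ge k(x)+1$ for every low neighbor $u$ of a $\D$-vertex $x$. So $r(z)>0$ for every donor. Also, under R2, $x$ gives each recipient $y$ at least $1/k(x)$, and at least $2/d_\D(y)$ if $y$ is the only recipient.

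\item[(II)] A $4$-vertex with four $\D$-neighbors receives at least $3$, by Lemmas~\ref{lmz} and~\ref{four}(2). One with a $(\D-2)$-neighbor receives at least $3(1-\frac1{\D-3})>2$, by Lemma~\ref{zhang}. One with a $(\D-1)$-neighbor receives $1$ from each of two neighbors, by Lemma~\ref{old}(3), and at least $\frac12$ from a third $\D$-neighbor if it has one.

\item[(III)] Let $y$ be a $3$-vertex with three $\D$-neighbors. Let $x\in N(y)$ and take $Z$ from Lemma~\ref{three}. In total $Z$ gives at most $1$ to vertices other than $y$. So the donors in $Z\setminus N(y)$ keep at least $|Z\setminus N(y)|-1$, and $S(x)\ge\D-5$.

Suppose that $x_0\in N(y)$ has a second low neighbor $u$. The other $\D-2$ neighbors of $x_0$ have no low neighbor except $y$, so $S(x_0)\ge\D-4$. The other neighbors $x_1,x_2$ of $y$ have $k=1$ by Lemma~\ref{lmz}. Put $c=1/d_\D(u)\le\frac13$ if $d(u)=\D-2$, and $c=1$ otherwise. Then $S(x_i)\ge\D-5+c$ for $i=1,2$. Indeed, for the set $Z$ of $x_i$, either $x_0\notin Z$ and $|Z\setminus N(y)|\ge\D-3$, or the edge $x_0u$ accounts for $c$ of the bound in Lemma~\ref{three}.
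\end{enumerate}

In each proof we designate some \emph{carriers}, and some neighbors of each carrier as its \emph{clients}.

\step{R3} Each donor $z$ adjacent to a carrier splits $r(z)$ equally among the adjacent carriers. Each carrier splits what it so receives equally among its clients.

\medskip
A carrier $x$ passes on at least $S(x)/\D$.

\begin{proof}[Proof of Theorem~\ref{T8}]
The clients of an $8$-vertex are its $3^-$-neighbors, and those of a deficient vertex are its $4^-$-neighbors. A carrier is a vertex with a client. It suffices to show that every $5^-$-vertex $y$ receives at least $7-d(y)$.

\step{Case 1: $d(y)=2$.} By Lemma~\ref{zhang}, each neighbor of $y$ gives it $1$ and is adjacent to at least six donors with $r=1$. By Lemma~\ref{two}, each such donor is adjacent to at most four carriers. So $y$ receives at least $2+\frac{12}4=5$.

\step{Case 2: $d(y)\in\{3,4\}$ and $y$ has a neighbor $v$ of degree $10-d(y)$.} By Lemmas~\ref{zhang} and~\ref{old}(1), all the charge of a donor adjacent to $v$ goes to $y$. If $d(y)=3$, there are at least four such donors with $r=1$, and $y$ receives at least $2+4$. If $d(y)=4$, there are at least two with $r=\frac45$, and $y$ receives at least $\frac{12}5+\frac85$.

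\step{Case 3: $d(y)=d_8(y)=3$.} We use (III). If all neighbors of $y$ have $k=1$, then $y$ receives at least $3+\frac98$. Otherwise take $x_0,u,c$ as in (III). If $d(u)=6$, then $y$ receives at least $3-c+\frac{10+2c}8\ge4$. If $d(u)\in\{4,5\}$, it receives at least $\frac52+\frac{12}8=4$.

Let $d(u)=3$. By (III) applied to $y$ and to $u$, the six $8$-neighbors of $x_0$ are donors with $r=1$. By Lemma~\ref{old}(2), a carrier adjacent to one of them lies in $N(y)\cup N(u)$, a set of five vertices. So $y$ receives at least $\frac52+\frac88+\frac12\cdot\frac65>4$.

\step{Case 4: $d(y)=4$ and $y$ has no $6$-neighbor.} We may assume that $y$ receives less than $3$ under R2. By (II), it has a $7$-neighbor. Let $v$ be any such neighbor. By Lemma~\ref{relay}, $y$ is the only client of $v$. By Lemma~\ref{old}(3), $v$ has five $8$-neighbors with no low neighbor except $y$. At most two are adjacent to $y$, so at least three are donors with $r=1$. Two of these satisfy Lemma~\ref{relay}(3), and so are adjacent to at most five carriers, as $d_7(y)\le2$. Thus $v$ passes at least $\frac25+\frac18>\frac12$ to $y$. By (II), $y$ receives more than $3$, whether it has one $7$-neighbor or two.

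\step{Case 5: $d(y)=5$.} If $y$ has a $5$-neighbor, it receives at least $4\cdot\frac12$ by Lemma~\ref{zhang}. If it has a $6$-neighbor $u$, then $d_8(u)\ge4$, and $y$ receives at least $3\cdot\frac34$ by Lemma~\ref{old}(3).

So let $y$ have no low neighbor, and put $h=d_8(y)$. Call an $8$-neighbor $x$ \emph{poor} if it gives $y$ less than $2/h$; we may assume that one exists. By (I), a poor $x$ has another $5^-$-neighbor and $h/2<k(x)\le h-1$. We apply Lemma~\ref{five}(3). If some poor $x$ has $k(x)=h-1$, then another $8$-neighbor has $k=1$, and $y$ receives at least $1+\frac{h-1}{h-1}=2$. Otherwise $h=5$ and every poor neighbor has $k=3$. Then two neighbors have $k\le2$, and $y$ receives at least $2\cdot\frac12+3\cdot\frac13=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T7}]
Here $\sigma=2m-6n$ is even. Suppose that $\sigma\le2$. If $n\le14$, then Lemma~\ref{small} gives $n\ge9$ and $\sigma\ge n-5\ge4$. So $n\ge15$. By Lemma~\ref{double},
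\begin{equation}\label{six}
\text{if a $6$-vertex has only two $7$-neighbors, then both have $k=0$.}
\end{equation}
Let $e_6$ be the number of edges between $6$-vertices and $7$-vertices, so $e_6\ge2n_6$.

\step{Step 1: there is no $2$-vertex, and all neighbors of $3$-vertices are $7$-vertices with $k=1$.}

Following \cite{CLMZ}, take as carriers the neighbors of $2$-vertices, the $6$-neighbors of $3$-vertices, and the $7$-neighbors of $3$-vertices that have $k=2$. Their clients are their $3^-$-neighbors. After R1--R3, every vertex that is not a client has nonnegative charge. A client $y$ is of one of four types.

(a) $d(y)=2$. Each neighbor of $y$ is adjacent to at least five donors $z$ with $r=1$. By Lemma~\ref{old}(1),(2), applied to paths ending at $y$, every carrier adjacent to $z$ has a $2$-neighbor. By Lemma~\ref{two}, at most two of these carriers lie outside $N(y)$. If $z$ is adjacent to both neighbors of $y$, there is none outside $N(y)$, by the same lemma applied to the other $2$-vertex. So $z$ is adjacent to at most three carriers, and $y$ ends with at least $-2+\frac{10}3=\frac43$. If $y$ is the only $2$-vertex, it ends with at least $3$.

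(b) $d(y)=3$ and $y$ has a $6$-neighbor $v$. By Lemmas~\ref{zhang} and~\ref{old}(1), $v$ is adjacent to at least three donors. They have $r=1$ and are adjacent to no other carrier. So $y$ ends with at least $2$. By the same lemmas, a $7$-neighbor of $y$ is adjacent to at least four donors. So if $y$ ends with exactly $2$, some donor sends it nothing.

(c) $d(y)=3$ and $d(u)\le4$, with $x_0,u$ as in (III). By Lemmas~\ref{lmz} and~\ref{old}(2), the donors adjacent to $x_0$ are adjacent to no other carrier. If $d(u)=4$, then $y$ ends with at least $-\frac12+3$. If $d(u)=3$, then $S(x_0)=5$, and each of $y,u$ ends with at least $2$.

(d) $d(y)=3$ and $d(u)=5$. Then $y$ ends with at least $-\frac13+\frac37$.

So all clients end with positive charge, and each of (a), (b), (c) forces $\sigma>2$. Hence all clients have type (d). Suppose there are $p\ge1$ of them. From now on we omit R3, and let $R$ be the total charge of the donors. By (III), $R\ge3$, and $\sum_{x\in N(y)}S(x)>7$ for each client $y$. The clients have disjoint neighborhoods, so $7R>7p$. Then $\sigma\ge R-\frac p3>\frac23R\ge2$, a contradiction.

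\step{Step 2: there is no $3$-vertex.}

All charges are now nonnegative after R1 and R2, so $R\le2$. Let $y$ be any $3$-vertex and $x\in N(y)$. By (III), $R=2$, $|Z\setminus N(y)|=3$, and every donor lies in $Z\setminus N(y)$. So there are at most three donors, and each is adjacent to all $3n_3$ neighbors of $3$-vertices. In particular $n_3\le2$.

A $4$-vertex must receive exactly $2$, so by (II) it has a $6$-neighbor. By Lemma~\ref{old}(3), this neighbor is adjacent to two donors. Both have three common neighbors with $y$, contrary to Lemma~\ref{relay}(2). So $n_4=0$. The $5$-vertices take charge only from donors, so there are $2+n_5$ donors and $n_5\le1$. Therefore
\[n=4n_3+2+2n_5+n_6,\qquad e_6\le3n_3+(2+n_5)(7-3n_3)-2n_5.\]
For $(n_3,n_5)=(1,0),(1,1),(2,0)$ we get $e_6\le11,13,8$ respectively, and so $n\le14$. For $(2,1)$ we get $e_6\le7$. Here at most one $7$-vertex has $k=0$, so $n_6\le2$ by \eqref{six}. Again $n\le14$, a contradiction.

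\step{Step 3: a second distribution.}

Let $y$ be a $4$-vertex and $u$ a $5$-vertex. If six $7$-vertices have no low neighbor outside $\{y,u\}$, then these eight vertices start with total charge $3$ and send nothing to other vertices. This gives $\sigma\ge3$, which is false. So $y,u$ saturate no vertex. Nor are they adjacent: by Lemma~\ref{four}(1) they would have no common neighbor, and Lemma~\ref{zhang} would give seven such $7$-vertices.

Now return to the initial charges. Let $I$ be the set of $7$-vertices with $k=0$. Let every other $7$-vertex split its unit equally among its low neighbors. If $g(y)$ is the resulting charge of a low vertex $y$, then $\sigma=|I|+\sum g(y)$.

For a $4$-vertex, the lemmas used in (II) give $g(y)\ge0,\frac12,1$ when $d_7(y)=2,3,4$ respectively.

For a $5$-vertex, we claim that $g(y)\ge\frac12$, with equality only if $h=d_7(y)\ge3$. If $h=2$, then $g(y)=1$ by Lemma~\ref{double}. If $y$ has a $5$-neighbor, it receives at least $3\cdot\frac12$ by Lemma~\ref{old}(3). Otherwise Lemma~\ref{five} applies. If $h\in\{3,4\}$, then $y$ receives at least $\frac4h+\frac{h-2}{h-1}>\frac32$. If $h=5$, then either all neighbors have $k\le3$ or one has $k\le2$. So $y$ receives at least $\min\{\frac53,\frac12+\frac44\}=\frac32$.

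\step{Step 4: no $4$-vertex has a $6$-neighbor.}

Suppose that $y$ is such a $4$-vertex. By Lemma~\ref{old}(3), each $6$-neighbor of $y$ has four neighbors that lie in $I$ or give $1$ to $y$. So $|I|+g(y)\ge2$, and all other low vertices have $g=0$. There is another low vertex $y'$, since otherwise $\sigma=n_7-2\ge3$ by Lemma~\ref{val}. It is a $4$-vertex with two $6$-neighbors. The same inequality for $y'$ gives $|I|=2$. Hence $g(y)=0$, and $y$ also has two $6$-neighbors. These four $6$-vertices are distinct by Lemma~\ref{double}, and each is adjacent to both vertices of $I$. This contradicts Lemma~\ref{relay}(1).

\step{Step 5: the final count.}

Put $L=2n_4+n_5$ and $\ell=n_4+n_5$. Then $2\ge\sigma=n_7-L\ge|I|+L/2$, so $L\le4$. Lemma~\ref{val} gives $n_7\ge L+3$ if $L\le1$. So $L\ge2$ and $|I|\le1$, and $3n_6\le e_6$ by \eqref{six}. By Lemma~\ref{val}, a $7$-vertex has at most five deficient neighbors, and at most four if it is not in $I$.

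If $L\le3$, then $n_7\le5$ and $e_6\le21-2\ell$, so $n\le12+\ell/3\le13$. If $L=4$, then $n_7=6$ and $I=\emptyset$. Equality holds in our bounds on $g$, so every low vertex has at least three $7$-neighbors. Hence $e_6\le24-3\ell$ and $n\le14$. Both cases contradict $n\ge15$.
\end{proof}

\subsection{Concluding remarks}

Theorem~\ref{T7} is attained at $n=9$. A graph with nine vertices, $29$ edges and maximum degree $7$ is class two. Since $K_8$ is class one, it has a spanning $7$-critical subgraph.

We do not obtain the constant $3$ when $\D=8$, nor Conjecture~\ref{conj} for $\D\ge9$. For $\D=8$ several cases of the discharging have no surplus, and a finer analysis would be needed. Lemma~\ref{small} is the only computer-assisted input, and it is used only for Theorem~\ref{T7}.

\section{Applications to graphs embedded on surfaces}

Graphs with $\D=7$ on a surface of nonnegative Euler characteristic are class one \cite{SZ1,SZ2,Z}. Theorem~\ref{T7} gives this at once and allows extra edges; in the plane it allows seven.

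\begin{corollary}
Let $\Sigma$ be a surface of Euler characteristic $\chi$. If $\chi\ge0$, then a graph of maximum degree $7$ that embeds in $\Sigma$ after the deletion of at most $3\chi+1$ edges is class one. An $8$-critical graph that embeds in $\Sigma$ has at most $-6\chi$ vertices.
\end{corollary}

\begin{proof}
By Euler's formula, a $7$-critical subgraph in the first statement would have $m\le3(n-\chi)+3\chi+1=3n+1$. In the second statement, $7n\le2m\le6(n-\chi)$.
\end{proof}

\section{Proofs of new lemmas}\label{proofs}

A \emph{coloring} is a proper edge $\D$-coloring of $G$ minus one edge. A vertex $v$ \emph{sees} the colors on its edges and \emph{misses} the others, which form the set $\pb(v)$. We represent each missing color by a half-edge of that color, called a \emph{stub}. An \emph{$(\alpha,\beta)$-chain} is a component formed by edges and stubs colored $\alpha$ or $\beta$. It is a cycle, or a path with a stub at each end; a vertex missing both colors is a chain by itself. To \emph{swap} a chain is to interchange its two colors, on stubs as well as edges. We write $\ph$ for the current coloring.

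Let $xy$ be the uncolored edge. A \emph{multi-fan} at $y$ with root $x$ is a set $F\subseteq N(y)$ that can be ordered, starting with $x$, so that for each $f\ne x$ the color $\ph(yf)$ is missing at an earlier vertex. The following facts are standard; see \cite{SSTF} and \cite[Section 5]{CLMZ}.

\begin{lemma}\label{basic}\
\begin{enumerate}
\item[(1)] The sets $\pb(v)$, $v\in F\cup\{y\}$, are disjoint. If $f\in F$, $\alpha\in\pb(f)$ and $\beta\in\pb(y)$, then the $(\alpha,\beta)$-chain from $y$ ends at $f$. A maximal multi-fan contains two $\D$-vertices.
\item[(2)] Let $yxzu$ be a path with $\ph(xz)\in\pb(y)$ and $\ph(zu)\in\pb(x)\cup\pb(y)$. Then $u$ misses at most one color of $\pb(x)\cup\pb(y)$. If $x$ or $z$ is deficient, the four vertices have disjoint sets of missing colors.
\end{enumerate}
\end{lemma}

We use (1) without reference. Put $W=F\cup\{y\}$. Let $M$ be the set of colors missing at some vertex of $W$, and $Q$ the set of other colors. Then
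\[q:=|Q|=\D-2-\sum_{v\in W}s(v).\]
An edge or stub is \emph{in $M$} if its color is. A color of $M$ is \emph{free} if it is on no edge from $y$ to $F$. A chain is \emph{anchored} if it has an end in $W$. Three operations keep $F$ a multi-fan and preserve $M$.

\begin{itemize}
\item \emph{Shifting} the root to $f\in F$. Take $x=f_0,\dots,f_j=f$ with $\ph(yf_i)\in\pb(f_{i-1})$, and move the color of each $yf_i$ to $yf_{i-1}$.
\item \emph{Permuting.} For $\beta\in\pb(y)$ and $\alpha\in M\setminus\pb(y)$, exactly one $(\alpha,\beta)$-chain is anchored, and any other may be swapped. Swapping all the others transposes $\alpha$ and $\beta$ on all stubs outside $W$. So any permutation of $M$ can be applied to these stubs. Edges at $y$ and edges with colors in $Q$ are unchanged.
\item If $\mu$ is free and $\delta\in Q$, exactly one $(\mu,\delta)$-chain is anchored, and any other may be swapped.
\end{itemize}

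When no multi-fan is specified, we take $F=\{x\}$. Permuting then changes no edge at $x$ either. If $x$ misses only one color $\alpha$, to \emph{switch} a color $c\in\pb(y)$ is to swap all unanchored $(\alpha,c)$-chains. Switching $\alpha$ does nothing.

\subsection{Edges leaving a multi-fan}

In the next three lemmas $y$ is deficient, so $|\pb(y)|\ge2$. A \emph{leg} is an edge from $W$ to a vertex $u\notin W$ together with a stub at $u$. The edge and the stub are its \emph{entries}. In a \emph{family} of legs, all edges and all stubs are distinct. A family of $\ell$ legs is \emph{crowded} if its entries use fewer than $\ell$ colors of $Q$. In particular, any family of more than $q$ legs is crowded.

This kind of counting is in the spirit of the superabundance condition of Cranston and Rabern \cite{CR}. Lemma~\ref{restore} adapts a recoloring from the proof of \cite[Lemma 2.11]{CLMZ}.

\begin{lemma}\label{loop}
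No leg has both entries in $M$.
\end{lemma}

\begin{proof}
Suppose there is such a leg, with edge $wu$ of color $c$. If $w=y$, then $F\cup\{u\}$ is a multi-fan that violates Lemma~\ref{basic}(1). Otherwise shift the root to $w$, and permute so that the stub has a color $\beta\in\pb(y)$. If the edge is not in $\pb(y)$, with color $c$ say, swap the $(\beta,c)$-chain from $u$ and then the $(c,\beta')$-chain from $u$, where $\beta'\in\pb(y)\setminus\{\beta\}$. Now both entries are in $\pb(y)$. So $\{y,u\}$ is a multi-fan at $w$ that violates Lemma~\ref{basic}(1).
\end{proof}

\begin{lemma}\label{restore}
Let $fu$ and $wu'$ be distinct edges of color $\gamma\in Q$, with $f\in F$ and $u,u'\notin W$. Suppose that $u$ has two stubs in $M$ and $u'$ has one. Then we can recolor within $M\cup\{\gamma\}$, preserving $F$ and $M$, so that $fu$ has color $\gamma$ and $wu'$ is in $M$. The number of stubs in $M$ at any vertex outside $W$ drops by at most one.
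\end{lemma}

\begin{proof}
Shift the root to $f$. Permute so that $u$ misses $\alpha\in\pb(f)$ and $\beta'\in\pb(y)$, and $u'$ misses $\beta\in\pb(y)$; possibly $\beta=\beta'$. Recolor $fu$ with $\alpha$. Now $f$ misses $\gamma$, so the $(\gamma,\beta)$- and $(\gamma,\beta')$-chains from $y$ end at $f$. Swap the $(\gamma,\beta)$-chain from $u'$, so that $wu'$ gets $\beta$. If this chain ended at $u$, then $\beta\ne\beta'$, and we also swap the $(\gamma,\beta')$-chain from $u$. In either case $u$ misses $\gamma$. Recolor $fu$ with $\gamma$. The vertex $u$ loses no stub in $M$, and each other vertex loses at most one.
\end{proof}

\begin{lemma}\label{key}
Suppose at least three colors are free, as is the case if $|F|=1$ or $y$ is low. Then every crowded family has edges $fu$ and $f'u'$ such that $f,f'\in F$ are distinct and $s(u)+s(u')\le q+1$. If moreover $q=3$ and $u,u'$ are low, then at most four edges join $\{f,f'\}$ to low vertices outside $W$, and all these vertices have degree $\D-2$.
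\end{lemma}

\begin{proof}
Consider all colorings in which $F$ is a multi-fan at $y$, and all crowded families whose edges belong to the given family. Choose one with the least number $\ell$ of legs. By Lemma~\ref{loop}, $\ell\ge2$. A \emph{configuration} is any such coloring with a crowded family on these $\ell$ edges. In a configuration, let $D$ be the set of colors of $Q$ on entries. By minimality, $|D|=\ell-1$ and each color of $D$ is on at least two entries. Hence
\begin{equation}\label{atmost}
\text{at most two entries are in $M$.}
\end{equation}
So some free color $\mu$ is on no entry. Of two stubs with the same color $\delta\in Q$, at least one lies on an unanchored $(\mu,\delta)$-chain. Swapping this chain moves the stub into $M$ and moves no entry out of $M$. We say that the stub is \emph{released}.

\step{Claim 1.} \emph{No configuration has an edge in $M$, and some configuration has two stubs in $M$.}

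Suppose fewer than two stubs of the family are in $M$. We increase the number of entries in $M$ without moving an edge out of $M$. By \eqref{atmost}, this proves both assertions.

If two stubs of the family share a color of $D$, release one. Otherwise exactly one leg $\lambda$ has its stub in $M$, and each color of $D$ is on one stub. By Lemma~\ref{loop}, the edge of $\lambda$ has a color $\varepsilon\in D$. Let $\rho$ be the stub of the family with color $\varepsilon$.

Permute so that the stub of $\lambda$ has a color $\mu\in\pb(y)$. We may assume that no other entry has color $\mu$. Indeed, such an entry is an edge at some $w\in F$. Shift the root to $w$, take $\alpha\in\pb(w)$ and $\mu'\in\pb(y)\setminus\{\mu\}$, and transpose first $\alpha,\mu$ and then $\alpha,\mu'$. The edge is unchanged and the stub gets $\mu'$.

If the $(\mu,\varepsilon)$-chain from $\rho$ is unanchored, swap it. Then $\rho$ enters $M$, and $\lambda$ still has an entry in $M$. Otherwise swap the $(\mu,\varepsilon)$-chain containing $\lambda$. Its edge enters $M$, and two stubs now have color $\varepsilon$; release one. This proves Claim 1.

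\medskip
Take a configuration with two stubs in $M$. Each color of $D$ is on exactly two entries, and by \eqref{atmost} these are not both stubs. So one color $\gamma$ is on two edges, and every other color of $D$ is on one edge and one stub. The \emph{successor} of a leg with edge color $\varepsilon\ne\gamma$ is the leg with stub color $\varepsilon$. Following successors from the two legs with stubs in $M$ gives two disjoint sequences, each ending with an edge of color $\gamma$. Together they form a crowded family, so they contain all the legs.

\step{Claim 2.} \emph{Let $\rho$ be one of the two stubs in $M$, and permute so that its color $\mu$ is free. Let $e$ be an edge of the family at the same vertex, with color $\varepsilon$. Then the $(\mu,\varepsilon)$-chain from $\rho$ is anchored. If $\varepsilon\ne\gamma$, the $(\mu,\varepsilon)$-chain from the family's stub of color $\varepsilon$ ends at its other stub in $M$.}

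If the first chain were unanchored, swapping it would contradict Claim 1. So the second chain is unanchored. If it ended elsewhere, swapping it would contradict \eqref{atmost}. This proves Claim 2.

\medskip
It follows that the two stubs in $M$ have equal colors if $\ell\ge3$, and different colors if $\ell=2$. Swapping the second chain of Claim 2 puts the stub of color $\varepsilon$ into $M$, and changes neither $\rho$ nor any edge of the family. By repeating this along one of the two sequences, we can put the stub of either leg with edge color $\gamma$ into $M$.

Let $fu$ and $f'u'$ be the edges of color $\gamma$, with $f,f'\in W$. Suppose that $f$ misses a free color $\mu$. Put the stub of the leg on $fu$ into $M$, permute it to $\mu$, and recolor $fu$ with $\mu$. Now $\gamma$ replaces $\mu$ in $M$. The family is still crowded and $f'u'$ is in $M$, contrary to Claim 1. Since $y$ misses free colors, $f\ne y$, and likewise $f'\ne y$. So $f,f'$ are distinct vertices of $F$.

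\step{Claim 3.} \emph{Let $\lambda$ be the leg on $fu$. Every stub at $u$ other than that of $\lambda$ has its color in $Q\setminus D$. The same holds for $u'$.}

Suppose that another stub $\rho'$ at $u$ has its color in $M\cup D$. The swaps above preserve this, so we may assume that the stub $\rho$ of $\lambda$ is in $M$. If $\ell=2$, then $\rho'$ is in $M$, and Lemma~\ref{restore} gives a contradiction to Claim 1.

Let $\ell\ge3$. Then $\rho'$ is not in $M$: either of $\rho,\rho'$ could then serve as the stub of $\lambda$, or they would be the two stubs of the family in $M$, and both cases give stubs in $M$ of different colors. If $\rho'$ is not an entry, it shares its color with a stub of the family. By \eqref{atmost} only $\rho'$ can be released, and this leads to the case just excluded. So $\rho'$ belongs to a leg $\lambda'$ of the other sequence. Apply Claim 2 to $\rho$ and the edge of $\lambda'$, and swap the second chain. The successor of $\lambda'$ now has its stub in $M$. So $\lambda$ and the legs after $\lambda'$ form a smaller crowded family. This proves Claim 3.

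\medskip
The vertices $u,u'$ miss no common color of $Q\setminus D$, since releasing a stub would contradict Claim 3. Hence $s(u)+s(u')-2\le q-(\ell-1)$. This proves the first assertion.

Now let $q=3$ and let $u,u'$ be low. Then $\ell=2$, and we can write
\[Q=\{\gamma,\delta,\varepsilon\},\qquad\pb(u)=\{\mu,\delta\},\qquad\pb(u')=\{\mu',\varepsilon\},\]
with distinct $\mu,\mu'\in M$. Every crowded pair of legs is minimal, so what we have proved applies to it:
\begin{itemize}
\item[(P)] A crowded pair has no edge in $M$. If both its stubs are in $M$, they have different colors, their vertices have no other stub in $M$, and these vertices miss no common color of $Q$.
\end{itemize}
Put $M'=M\setminus\{\mu,\mu'\}$. By (P), for a free $\nu\in M'$, the $(\nu,\delta)$-chain from $u$ and the $(\nu,\varepsilon)$-chain from $u'$ are anchored. So all other chains with these colors may be swapped without affecting $u$ or $u'$. Whenever we permute, $\mu$ and $\mu'$ continue to denote the colors of the same stubs.

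Take a further edge from $\{f,f'\}$ to a low vertex $v\notin W$, with color $c\ne\gamma$. We claim that
\begin{equation}\label{further}
c\in\{\delta,\varepsilon\},\quad\text{and either $v\in\{u,u'\}$ or $\pb(v)\subseteq\{\gamma,\mu,\mu'\}$.}
\end{equation}
Suppose $c\in M$. By Lemma~\ref{loop} and (P), $\pb(v)=\{\delta,\varepsilon\}$. As $|F|\ge2$, we can permute so that $\mu$ is not free. Then some free $\nu\in M'$ differs from the color of our edge. Swapping the $(\nu,\delta)$-chain from $v$ contradicts Lemma~\ref{loop}. So $c\in\{\delta,\varepsilon\}$. Now let $v\notin\{u,u'\}$. If $v$ misses $\nu\in M'$, make $\nu$ free and swap the $(\nu,c)$-chain from $v$. This puts our edge in $M$, which is impossible. If $v$ misses $\delta$ or $\varepsilon$, one swap moves that stub into $M'$ without changing $c$. This proves \eqref{further}.

Suppose $s(v)\ge3$, so that $\pb(v)=\{\gamma,\mu,\mu'\}$. By symmetry, let the edge be $fv$. We arrange that $u$ misses $c$ while $u'$ has a stub in $M$. This already holds if $c=\delta$. If $c=\varepsilon$, make $\mu$ free. The $(\mu,\varepsilon)$-chain from $v$ is anchored by Lemma~\ref{loop}, so we may swap the one from $u'$. By (P) it ends at $u$, which then misses $\varepsilon$. Now interchange the colors of $fu$ and $fv$. The edges $fv$ and $f'u'$ give a crowded pair that violates (P).

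Finally, suppose there are five edges from $\{f,f'\}$ to low vertices outside $W$. By \eqref{further} and symmetry, two of them have color $\delta$, and these give a crowded pair with both stubs in $M$. Neither ends at $u$. By (P) and \eqref{further}, one ends at $u'$ and the other at a vertex $v$ with $\pb(v)=\{\gamma,\mu\}$. Make $\mu'$ free. The $(\mu',\gamma)$-chain from $u'$ is anchored by Claim 2. Swapping the one from $v$ gives $v$ two stubs in $M$, contrary to (P).
\end{proof}

\begin{lemma}\label{full}
Let $F$ be a multi-fan at a $\D$-vertex $x$ with a deficient root and $q=0$. Then the neighbors of $x$ outside $F$ are $\D$-vertices, and no $\D$-neighbor of $x$ has a low neighbor outside $F$.
\end{lemma}

\begin{proof}
The set $N(x)$ is also a multi-fan, which gives the first assertion. Suppose that a $\D$-neighbor $z$ of $x$ has a low neighbor $u\notin F$. Shift the root to the vertex $p$ missing $\ph(xz)$. It is deficient, so it now misses two colors $\beta,\beta'$. Let $\pb(x)=\{\alpha\}$, and permute so that $u$ misses $\alpha$ and $\beta$. By Lemma~\ref{basic}(2), $c=\ph(zu)\notin\pb(p)$. Swap in turn the $(\alpha,c)$-, $(\alpha,\beta)$-, $(\alpha,\beta')$- and $(\alpha,c)$-chains from $u$. Now $zu$ has color $\beta$ and $u$ misses $\alpha,\beta'$, contrary to Lemma~\ref{basic}(2).
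\end{proof}

\subsection{Proofs of Lemmas~\ref{double} and~\ref{five}}

\begin{proof}[Proof of Lemma~\ref{double}]
Take $F=\{x\}$. The $a+b$ edges counted can be given distinct stubs, since a vertex counted twice is low. By Lemma~\ref{key} the resulting family is not crowded, so $a+b\le q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{five}]
Let $F$ be a multi-fan at $y$ containing distinct $x,x'\in X$ and $j$ deficient vertices, so $q=3-j$. Form legs on the edges from $y$ to deficient vertices outside $F$, and on the edges from $x,x'$ to low vertices other than $y$. There are $(5-|X|-j)+k(x)+k(x')-2$ of them. If $k(x)+k(x')>|X|$, the family is crowded. In that case Lemma~\ref{key} shows that $j=0$, that $k(x)+k(x')\le6$, and that all low neighbors of $x$ other than $y$ have degree $\D-2$.

A maximal multi-fan with a deficient root now gives (1). One with root $x$ gives (2) and the first part of (3).

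For the second part, color $G-xy$ and let $\pb(x)=\{\alpha\}$. The low neighbors of $x$ other than $y$ have at least five stubs, and $q=3$. So after at most one swap of an unanchored chain, one of these neighbors $u$ has a stub in $M$. Permute it to $\alpha$. By Lemma~\ref{loop}, $\gamma=\ph(xu)\in Q$. The neighbor $x'$ with $\ph(yx')=\alpha$ forms a multi-fan with $x$. After recoloring $xu$ with $\alpha$, so does the neighbor $x''$ with $\ph(yx'')=\gamma$.
\end{proof}

\subsection{Proof of Lemma~\ref{four}}

\begin{proof}
(1) Let $x$ be a common neighbor. Color $G-yu$ and move the color of $yx$ to $yu$. Then $\{y,u\}$ is a multi-fan at $x$ with $q=0$, and Lemma~\ref{full} applies.

(2) Call a coloring of $G-x_0y$, where $x_0\in N(y)$, \emph{good} if a low neighbor $u_0\ne y$ of $x_0$ has a stub in $M$. We first show that no coloring is good.

Suppose one is. Write $\pb(x_0)=\{\alpha\}$ and $Q=\{\gamma,\delta\}$, where $\gamma=\ph(x_0u_0)$. Let $yx_1,yx_2,yx_3$ have colors $\alpha,\gamma,\delta$. Take $F=\{x_0,x_1\}$. Then:
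\begin{equation}\label{delta}
\text{every edge from $x_1$ or $x_2$ to a low vertex other than $y$ has color $\delta$.}
\end{equation}
Indeed, suppose an edge $x_1u_1$ violates this. If $u_1=u_0$, it contradicts Lemma~\ref{loop}. Otherwise, with a stub not colored $\delta$, it forms a crowded pair with $x_0u_0$. This contradicts Lemma~\ref{key}, as $q=2$. For $x_2$, permute so that $u_0$ misses $\alpha$ and recolor $x_0u_0$ with $\alpha$. The result is a good coloring in which $x_1$ and $x_2$ have exchanged roles.

Suppose that $x_1$ and $x_2$ have low neighbors $u_1,u_2\ne y$. By \eqref{delta} these are distinct, and each has a stub in $M$.

We may assume that $u_0$ has two stubs in $M$. Otherwise permute so that $\pb(u_0)=\{\alpha,\delta\}$. If some $u_i$, $i\in\{1,2\}$, misses $\beta\in\pb(y)$, then its $(\beta,\delta)$-chain is anchored by \eqref{delta}, and we swap the one from $u_0$. If not, both $u_1,u_2$ miss $\alpha$. Then switch some $\beta\in\pb(y)$, and swap an unanchored $(\beta,\delta)$-chain from $u_1$ or $u_2$. This contradicts \eqref{delta}.

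We may also assume that $u_1$ has two stubs in $M$. Otherwise it misses $\gamma$, and we permute so that some $\beta\in\pb(y)$ is missing at $u_0$ but not at $u_1$. The $(\beta,\gamma)$-chain from $u_0$ is anchored by Lemma~\ref{loop}, and we swap the one from $u_1$.

Now apply Lemma~\ref{restore} to $x_1u_1$ and $x_2u_2$, and shift the root back to $x_0$. The coloring is still good, but $x_2u_2$ is in $M$. This contradicts \eqref{delta}.

So one of $x_1,x_2$ has $k=1$; by the exchange of roles, say $x_2$. By hypothesis $x_1$ has a low neighbor $u_1\ne y$. By \eqref{delta}, shifting the root to $x_1$ gives a good coloring in which $x_0,x_3$ play the roles of $x_1,x_2$. Hence $k(x_3)=1$, contrary to the hypothesis.

So no coloring is good. In a coloring of $G-xy$ we then have $\pb(u)=Q$. Thus $d(u)=\D-2$, and $\{y,u\}$ is a multi-fan at $x$ with $q=0$. By Lemma~\ref{full}, $y,u$ saturate $x$. By Lemma~\ref{basic}(2) applied to paths $yxuv$, all neighbors of $u$ are $\D$-vertices.
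\end{proof}

\subsection{Proof of Lemma~\ref{relay}}

\begin{proof}
Color $G-vy$, and write $Q=\{\gamma\}$. Let $z$ be a $\D$-neighbor of $v$ with $\ph(vz)\ne\gamma$. Then $\{y,z\}$ is a multi-fan at $v$ with $q=1$ and $\D-2$ free colors. Two legs at $z$ would contradict Lemma~\ref{key}. This proves (1).

We claim that in any coloring of $G-vy$ with $Q=\{\gamma\}$, every path $yvzwt$ with $d(t)\le\D-4$ has an edge of color $\gamma$. Suppose not, and delete all edges of color $\gamma$ from $G$. The resulting graph $G'$ has maximum degree at most $\D-1$ and is not edge $(\D-1)$-colorable. So it has a $(\D-1)$-critical subgraph $H$, which must contain $vy$. By Lemma~\ref{val}, $H$ contains all edges of $G'$ at $v$ and $y$. By Lemma~\ref{zhang}, it contains all edges of $G'$ at $z$ and $w$. Lemma~\ref{old}(1) now gives $d_H(t)\ge\D-3$, a contradiction. The claim gives (2).

If (3) fails, there are three paths $zw_it_i$ with $zw_i$ in $M$, $\ph(w_it_i)=\gamma$ and $d(t_i)\le4$. Each $t_i$ misses at least four of the seven colors of $M$. If all three miss a common color, permute it into $\pb(v)$. Otherwise at least five colors are missing at two of them. In both cases two of them, say $t_1,t_2$, miss a color $\nu$ that is on none of $vz,zw_1,zw_2$. Swapping an unanchored $(\nu,\gamma)$-chain from $t_1$ or $t_2$ contradicts the claim.

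Finally, let $u\ne y$ be a low neighbor of $v$ and let $x$ be a $\D$-neighbor of $y$. The vertex $u$ has a stub in $M$, so $\ph(vu)=\gamma$. If $\ph(yx)=\gamma$, permute that stub into $\pb(v)$ and recolor $vu$ with its color. In either case $\{v,x\}$ is now a multi-fan at $y$ with $q=1$. A second low neighbor of $x$ would give a crowded pair that contradicts Lemma~\ref{key}.
\end{proof}

\subsection{Proof of Lemma~\ref{three}}

\begin{proof}
Color $G-xy$, and write $\pb(x)=\{\alpha\}$ and $Q=\{\gamma\}$. Let $Z$ consist of the $\D-2$ vertices $z$ with $\ph(xz)\in\pb(y)$. If some $v\in Z$ is deficient, then $d(v)=\D-1$, and Lemma~\ref{full} shows that $N(x)\setminus\{y,v\}$ is a suitable set. So assume that $Z$ consists of $\D$-vertices.

In any coloring of $G-xy$, call an edge $zu$ \emph{inner} if it is in $M$, $z\in Z$, $\ph(xz)\in\pb(y)$ and $u\in U$. By Lemma~\ref{basic}(2), $u$ then misses exactly $\gamma$ and one color of $M$.

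If $x$ has a second low neighbor $u$, then $\ph(xu)=\gamma$. An edge from $u$ to $Z$ would be inner, so $u\notin U$. Lemma~\ref{old}(2) then gives $U=\emptyset$. It remains to prove the main assertion.

\step{Claim 1.} \emph{All inner edges of a coloring have the same end in $U$.}

Let $z_1u_1,z_2u_2$ be inner with $u_1\ne u_2$. Let $c_i$ be the current color of $z_iu_i$, and $\mu_i$ the current color of $M$ missing at $u_i$. Permute so that $\mu_1,\mu_2\ne\alpha$. If one of $c_1,c_2$ is $\alpha$, say $c_1$, switch $\mu_1$. Then $c_1\notin\{\alpha,\mu_2\}$; if now $c_2=\alpha$, switch $\mu_2$. So we may assume $c_1,c_2\ne\alpha$. Switch a color of $\pb(y)\setminus\{c_1,c_2,\mu_1,\mu_2\}$. Now none of these four colors is $\alpha$. Swapping an unanchored $(\alpha,\gamma)$-chain from $u_1$ or $u_2$ contradicts Lemma~\ref{basic}(2).

\step{Claim 2.} \emph{Let $z_1u_1$ be inner, with $c_1,\mu_1$ as above. If $u_2\in U\setminus\{u_1\}$ has a neighbor $z_2\in Z$ with $\ph(xz_2)\in\pb(y)$, then $\ph(z_2u_2)=\gamma$ and $\pb(u_2)=\{c_1,\mu_1\}$.}

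The color is $\gamma$ by Claim 1. Suppose $u_2$ misses $\nu\notin\{c_1,\mu_1\}$. If $c_1=\alpha$, switch $\mu_1$. Then switch $\nu$. Now $u_2$ misses $\alpha$ and $c_1,\mu_1\ne\alpha$. The $(\alpha,\gamma)$-chain from $u_1$ is anchored by Lemma~\ref{basic}(2). Swapping the one from $u_2$ contradicts Claim 1.

\step{Case 1: some coloring with the given colors at $x$ has an inner edge $z_1u_1$.}

We are done if $U=\{u_1\}$. Otherwise, by Claim 2, each vertex of $U$ has degree $\D-2$ and exactly one neighbor in $Z$. Suppose $U$ has two further vertices. Switch $\mu_1$, so that all three miss $\alpha$. Swapping an unanchored $(\alpha,\gamma)$-chain from one of the two contradicts Claim 1. So $|U|=2$, and the sum in the lemma is at most $\frac12+\frac12$.

\step{Case 2: no such coloring has an inner edge.}

Each $u\in U$ has exactly one edge to $Z$, of color $\gamma$. We may assume $|U|\ge2$. Whenever $u\in U$ misses $\alpha$, its $(\alpha,\gamma)$-chain ends at $x$. Since we may permute, the sets $\pb(u)$, $u\in U$, are disjoint. So $|U|\le3$. It suffices to show that each $u_1\in U$ has degree $\D-2$ and at most one deficient neighbor.

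Take $u_2\in U\setminus\{u_1\}$, let $z_i$ be the neighbor of $u_i$ in $Z$, and put $\beta=\ph(xz_1)$. Permute so that $u_2$ misses $\alpha$, while $u_1$ misses $\beta$ and another color $\mu\in\pb(y)\setminus\{\ph(xz_2)\}$. Uncolor $xz_1$ and give $xy$ and $z_1u_1$ the color $\beta$. The $(\alpha,\gamma)$-chain from $x$ now ends at $z_1$, so the one from $u_2$ ends at $u_1$. Swap the latter. Then $\ph(z_2u_2)=\alpha$, and $u_1$ misses $\alpha,\mu$.

The $(\mu,\gamma)$-chain from $u_1$ ends at $y$ or $z_1$. Otherwise swap it, give $z_1u_1$ and $xz_1$ their old colors, and uncolor $xy$. Then $z_2u_2$ is inner with color $\alpha$, and $\beta$ is missing at $u_1$ but not at $u_2$. This contradicts Claim 2.

So we may swap the $(\mu,\gamma)$-chain from $y$, and then the $(\alpha,\gamma)$-chain from $y$, without changing $\pb(x)$ or $\pb(z_1)$. Give $xy$ the color $\alpha$ and $xz_1$ the color $\beta$, and uncolor $z_1u_1$. As $z_1$ misses $\gamma$, the vertex $u_1$ sees $\gamma$. So neither chain ended at $u_1$, and $u_1$ misses $\alpha,\beta,\mu$. The vertex $y$ sees exactly $\alpha,\gamma,\mu$. By Lemma~\ref{basic}(2) for the path $u_1z_1xy$,
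\begin{equation}\label{one}
\text{$y$ misses at most one color of $\pb(u_1)\cup\pb(z_1)$.}
\end{equation}
Since $y$ misses $\beta$, we get $\pb(u_1)=\{\alpha,\beta,\mu\}$ and $d(u_1)=\D-2$.

Suppose that $u_1$ has two deficient neighbors. We make one of them, $v$, miss $\gamma$ or $\mu$, without changing the colors on the path or the missing colors of its vertices.
\begin{itemize}
\item If $v$ misses $\tau\notin\{\alpha,\beta,\gamma,\mu\}$, the $(\gamma,\tau)$-chain from $y$ ends at $z_1$ by \eqref{one}. Swap the one from $v$.
\item If $v$ misses $\alpha$, swap its $(\alpha,\gamma)$-chain. The edge $xy$ lies on the chain joining $z_1$ to $u_1$, since $z_1$ and $x$ were joined before the last recoloring.
\item If both neighbors miss $\beta$, swap a $(\beta,\gamma)$-chain from one of them that does not end at $y$.
\end{itemize}
After a $(\gamma,\mu)$-swap from $v$ if necessary, $v$ misses $\mu$. Then $c=\ph(u_1v)\ne\gamma$, as the $(\gamma,\mu)$-chain from $u_1$ ends at $z_1$. Recolor $u_1v$ with $\mu$. Now $y$ and $u_1$ both miss $\beta$ and $c$, contrary to \eqref{one}.
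\end{proof}

\subsection{Proof of Lemma~\ref{two}}

The claim below is a variant of the fork lemma of Cao and Chen \cite{CC}, with weaker conditions on the degrees and colors.

\begin{proof}
Let $x$ be a common neighbor of $y$ and $z$. By Lemma~\ref{zhang}, $x$ and $z$ are $\D$-vertices and $z$ has no low neighbor. Attach a pendant edge to each deficient neighbor of $z$; every coloring extends to these edges. A \emph{branch} is a path $zwt$ with $t\ne y$ and $d(t)\le\D-5$, and $t$ is its \emph{leaf}. Each leaf misses at least five colors. As $\D\le8$, any two leaves have at least two common missing colors.

\step{Claim.} \emph{If $zw_1t_1$ and $zw_2t_2$ are branches with $w_1\ne w_2$, then no coloring of $G-xy$ satisfies}
\begin{equation}\label{star}
\text{$t_1=t_2$, or $t_2$ misses $\ph(w_1t_1)$.}
\end{equation}

The claim gives the second assertion of the lemma. For the first, take three branches with distinct $w_i$. By the claim, their leaves are distinct and all see $b=\ph(w_1t_1)$. Together they see at most $3(\D-5)-2<\D$ colors, so they all miss some color $\mu$. The $(b,\mu)$-chain from $t_1$ avoids $t_2$ or $t_3$. Swapping it contradicts the claim.

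To prove the claim, assume \eqref{star}. Let $\pb(x)=\{\alpha\}$, so that $y$ sees only $\alpha$, and let $\beta=\ph(xz)$. Write $a_i$ and $b_i$ for the \emph{current} colors of $zw_i$ and $w_it_i$. Switching $\beta$ changes no edge at $z$. If a leaf misses $\alpha$ or $c$, then switching $c$ interchanges these colors at that leaf. So switching $c$ preserves \eqref{star} if each leaf misses $\alpha$ or $c$, and also if $b_1\notin\{\alpha,c\}$. Every switch below is of one of these two kinds. We use two routines for a set $T\subseteq\{t_1,t_2\}$.
\begin{itemize}
\item \emph{Preparing $T$.} Given two colors missing throughout $T$, switches of these colors and of $\beta$ make $\alpha$ and $\beta$ missing throughout $T$.
\item \emph{Opening branch $i$}, where $T$ is prepared and $t_i\in T$. Switch $a_i$ and then $\beta$. Whether or not $zw_i$ changed color, $\alpha$ and $a_i$ are now missing throughout $T$. If we next switch $b_i$, then $b_i=\alpha$, and $a_i$ is again missing throughout $T$.
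\end{itemize}

First prepare $\{t_1,t_2\}$, open branch $2$ and switch $b_2$. Now $a_2\ne\alpha$ is missing at both leaves. Switch another common missing color, then $b_1$, and then a color of $\pb(t_1)\setminus\{\beta,a_2,b_2\}$. This gives
\begin{equation}\label{park}
b_1\notin\{\alpha,\beta,a_2,b_2\}.
\end{equation}

Next prepare $\{t_1,t_2\}$ and open branch $1$; this does not involve the color $b_1$. If now $a_1=\alpha$, switch $b_1$ and then a color of $\pb(t_1)\setminus\{\beta,a_1,a_2,b_2\}$. In either case \eqref{park} holds, and $a_1\ne\alpha$ is missing at both leaves.

Now avoid the colors $a_1,b_1$. Prepare $\{t_2\}$, open branch $2$ and switch $b_2$, so that $a_2\ne\alpha$ is missing at $t_2$. Avoiding $a_2$ as well, prepare $\{t_2\}$ again; this is possible since $t_2$ misses five colors. Switch $b_2$ and then $\beta$, so that $b_2=\beta$.

Finally switch a color of $\pb(t_1)\setminus\{\beta,a_1,a_2\}$, then $b_1$, and then $a_1$. Now $a_1=\alpha$, $b_2=\beta$, and both leaves miss $\alpha$. With $\gamma=a_2$ and $\delta=b_1$, the colors $\alpha,\beta,\gamma,\delta$ are distinct, and $t_2$ misses $\gamma$.

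Uncolor $xz$, give $xy$ and $zw_2$ the color $\beta$, and give $w_2t_2$ the color $\gamma$. The $(\alpha,\gamma)$-chain from $x$, which ended at $y$, now ends at $z$. So the one from $t_2$ ends at $y$. Swap it. We obtain a coloring of $G-xz$ of the following form:
\begin{quote}
$\ph(xy)=\ph(zw_2)=\beta$, $\ph(zw_1)=\ph(w_2t_2)=\alpha$ and $\ph(w_1t_1)=\delta$. Both $x$ and $y$ miss $\alpha$, $z$ misses $\gamma$, and $t_2$ misses $\beta,\gamma$. Either $t_1=t_2$, or $t_1$ misses $\alpha$ and $t_2$ misses $\delta$.
\end{quote}

In every coloring of this form, $y$ sees $\gamma$. To see this, give $xy$ the color $\alpha$, give $xz$ and $w_2t_2$ the color $\beta$, and uncolor $zw_2$. The $(\alpha,\gamma)$-chain from $z$ runs to $x$ as before and continues to $y$. It must end at $w_2$, so $y$ sees $\gamma$.

We may assume that $t_1$ misses $\gamma$. Otherwise take $\mu\ne\beta$ missing at both leaves; then $\mu\notin\{\alpha,\gamma,\delta\}$. The $(\gamma,\mu)$-chain from $y$ ends at $z$, since swapping it would otherwise keep the form and make $y$ miss $\gamma$. So we may swap the one from $t_1$, and this keeps the form.

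The $(\gamma,\delta)$-chain from $t_1$ ends at $z$. To see this, give $xy,zw_2,w_1t_1$ the color $\alpha$, give $xz,w_2t_2$ the color $\beta$, and uncolor $zw_1$. The $(\gamma,\delta)$-chain from $z$ then ends at $w_1$, and $w_1t_1$ is the only edge of these colors that changed.

So the $(\gamma,\delta)$-chain from $y$ avoids $z$, $t_1$ and $t_2$. Swapping it keeps the form and makes $y$ miss $\gamma$, a contradiction.
\end{proof}

\end{document}
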